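\documentclass[aps,prx,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tb}{\bar{\tau}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\dir}{\mathcal{E}}

\begin{document}
\title{Optimal trade-off between computation time and thermodynamic cost of Brownian circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to logarithmic factors, how fast a token-based Brownian circuit can run at a given thermodynamic cost when its environment entropy production is zero.
The cost is the number of token detections plus half the entropy production, which is the square of the mixed bound of the thermodynamic uncertainty relation.
For every Boolean circuit with $G$ gates and depth $D$, and every budget $1\le Q\le G$, we construct an autonomous, unbiased Brownian circuit of nearly linear size.
Up to powers of $\log G$, its cost is at most $Q$ and its mean computation time is at most $(G/Q)^2+GD/Q$.
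A speed limit shows that, in general, no gate-by-gate implementation can improve either term.
The first term arises because concurrency itself costs entropy.
The second is the adiabatic scaling, which is thus reached for arbitrary wiring and without an external clock.
For $Q\le\max\{G^{2/3},\sqrt{GD}\}$, the signal-to-noise ratio of the computation time also comes within a factor $O(\log G)$ of the mixed bound.
\end{abstract}

\maketitle

\section{Introduction}

A Brownian computer lets thermal noise carry it along a path of logical states~\cite{Bennett1982}.
If the computation is logically reversible~\cite{Bennett1973} and serial, the path is a one-dimensional chain.
An undriven machine then finishes $G$ steps in a time of order $G^2$ and produces an entropy of order $\ln G$~\cite{Norton2013,Strasberg2015,Utsumi2023}.
For parallel machines, the relation between time and cost is much less clear.

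The token-based Brownian circuit~\cite{Peper2013} is a concrete model in which to study it.
It is built from three elements: the Hub, the conservative join (CJoin), and the Ratchet.
Utsumi, Ito, Golubev, and Peper~\cite{Utsumi2022} analyzed one- and two-digit adders of this kind with the stochastic thermodynamics of resetting~\cite{Fuchs2016}.
They showed that the adders finish in finite time with zero environment entropy production, the cost being paid at detections and resets.
They found numerically that the signal-to-noise ratio (SNR) of the computation time is close to the mixed bound~\cite{Pal2021} of the thermodynamic uncertainty relation (TUR).
This bound was in turn close to the square root of the number of detections.

Other studies suggest that such behavior is hard to scale up.
Okajima and Hukushima~\cite{Okajima2026} observed that the computation time of long adders becomes exponential when the forward bias of the CJoins is too weak.
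Their design for polynomial time at zero bias has exponential size, and they proposed a general trade-off between time, size, and energy.
A tree model of Brownian computation at finite affinity is analyzed in Ref.~\cite{Utsumi2026}.
Earley~\cite{Earley2020} found that weakly biased processors advance at a rate linear in the bias, but synchronize only at a rate quadratic in it.
The cost of externally timed operations~\cite{Konopik2023,Thumann2026} and entropy production as a complexity measure for circuits~\cite{Condon2026} have also been studied.
To our knowledge, the optimal time of an autonomous parallel Brownian computer at a given cost has not been determined.

Here we determine it for unbiased circuits.
Any Boolean circuit with $G$ gates and depth $D$ can be run with a budget $Q$ in the time
\begin{align}
\tau_* = \left(\frac{G}{Q}\right)^2+\frac{GD}{Q}\, , \label{eq:taustar}
\end{align}
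up to logarithmic factors in time and cost.
We also prove a matching speed limit.
A serial machine with the same budget needs a time of order $G^2/Q$, which is longer by a factor of order $\min\{Q,G/D\}$.

Several ingredients are borrowed.
We retain the history of the computation as Bennett did~\cite{Bennett1973}, and we schedule gates by Brent's rule~\cite{Brent1974}.
Local handshakes that limit the lead of a site over its neighbors go back at least to Margolus~\cite{Margolus1990}.
The time estimate uses the comparison of Dirichlet forms~\cite{DSC1993,DSC1996}, with a sweep through a tree related to the paths of Ref.~\cite{Berger2005}.
The new ingredients are a clock tree whose friction is nearly linear in its size, and a bound on concurrency in terms of entropy production.

Section~\ref{sec:frame} defines the cost and states the speed limit.
Section~\ref{sec:circuit} states the performance of the circuit and describes its design.
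Section~\ref{sec:time} derives its computation time, cost, and SNR.
Sections~\ref{sec:disc} and \ref{sec:concl} contain the discussion and the conclusion, and the longer derivations are in the appendices.

\section{Computation time, TUR and cost}
\label{sec:frame}

\subsection{Circuit elements and resetting}

A circuit consists of wires, each attached to at most two elements, and no wire ever holds two tokens.
A Hub joins three wires, and a token hops between any two of them with rate $\Gamma$.
A CJoin moves a pair of tokens from its two input wires to its two output wires with rate $\gamma^+$, and back with rate $\gamma^-$.
A Ratchet moves a token from one wire to another with rate $\Gamma$, and never back.
We call such a unidirectional transition a \emph{detection}.
Reference~\cite{Utsumi2022} uses Ratchets at output terminals only.
We also allow them on internal wires, as in Ref.~\cite{Peper2013}, and we charge for every passage.

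Throughout, $k_{\rm B}=\Gamma=1$ and $\gamma^+=\gamma^-=\gamma$, so the environment entropy production vanishes.
The letter $c$ denotes positive constants that may change from line to line.
They and the constants in $O(\cdot)$ depend only on $\gamma$, unless stated otherwise.

For a fixed input, the circuit starts in a state $\mathrm{i}$.
It stops on entering a set $F$ of final states, which happens with probability one and always through a detection.
It is then reset to $\mathrm{i}$.
The computation time $\tau$ is the first-passage time to $F$.
Let $\Omega$ be the set of reachable nonfinal states, and let $g_x$ be the mean time spent in $x\in\Omega$ during one run.
Then $\tb=\langle\tau\rangle=\sum_x g_x$, and the steady state under resetting is $g_x/\tb$.

The entropy production and the mean number of detections per run are~\cite{Fuchs2016,Utsumi2022}
\begin{align}
\Sigma&=\sum_{\{x,y\}\in E_{\rm bi}}k_{xy}(g_x-g_y)\ln\frac{g_x}{g_y}\, , \\
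A&=\sum_{(x\to y)\in E_{\rm uni}}g_x\, .
\end{align}
Here $E_{\rm bi}$ and $E_{\rm uni}$ are the bidirectional and unidirectional transitions, and $k_{xy}=k_{yx}$ is the rate.
The mixed bound~\cite{Pal2021,Utsumi2022} reads
\begin{align}
\left(\frac{S}{N}\right)^2=\frac{\tb^2}{\mathrm{Var}\,\tau}\le \cost\equiv\frac{\Sigma}{2}+A\, . \label{eq:mixed}
\end{align}
We take $\cost\ge1$ as the cost of a run.

\subsection{Entropy production of detections and resets}

The net current is $J_{x\to y}=k_{xy}(g_x-g_y)$ on a bidirectional edge and $J_{x\to y}=g_x$ on a detection.
It forms a unit flow from $\mathrm{i}$ to $F$.
Multiplying the conservation law at $x$ by $\ln g_x$ and summing over $\Omega$ gives
\begin{align}
\Sigma=\ln|F|+\sum_{(x\to y)\in E_{\rm uni}}g_x\ln\frac{\hat g_y}{g_x}\, ,
\end{align}
where $\hat g_y=g_y$ for $y\in\Omega$ and $\hat g_y=g_{\rm i}/|F|$ for $y\in F$.
Suppose that at most $\nu$ detection edges enter any one state.
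Since $\sum_y\hat g_y\le2\tb$, Jensen's inequality gives
\begin{align}
\Sigma\le A\ln\frac{2\nu\tb}{A}+\ln|F|\, . \label{eq:costbound}
\end{align}

The adders of Ref.~\cite{Utsumi2022} with output Ratchets have $|F|=1$ and $\nu\le2A$, so $A\le\cost\le A[1+\frac12\ln(4\tb)]$.
The relation between the mixed bound and the number of detections observed there therefore holds at every size, up to a logarithm of the time.

\subsection{Speed limit}
\label{sec:limit}

Let $\mathcal G$ be a set of CJoins.
Suppose that every path from $\mathrm{i}$ to $F$ contains at least $G\ge1$ firings of these CJoins.
Suppose also that in any state at most $w$ of them are enabled, forward or backward.
Let $R$ be the largest total escape rate of a state.
Appendix~\ref{app:limit} proves
\begin{align}
G&\le2\gamma\tb\left(e^{8\Sigma/G}-1\right)\min\{w,8\Lambda\}\, , \label{eq:limit}\\
\Lambda&=4\Sigma+4A\ln R+\ln\tb\, . \nonumber
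\end{align}
The bound with $w$ is of the same type as the classical speed limit of Ref.~\cite{Shiraishi2018}.
The bound with $\Lambda$ holds however many CJoins are available.
It reflects the fact that $n$ independently enabled CJoins spread the probability over $2^n$ states.

For $\Sigma\le G/8$, Eq.~(\ref{eq:limit}) gives
\begin{align}
\tb\ge\frac{G^2}{32\gamma\,\Sigma\min\{w,8\Lambda\}}\, .
\end{align}
Consider circuits whose size is bounded by a fixed polynomial in $G\ge2$.
Then either $\tb>G^2$ or $\Lambda=O(\cost\log G)$.
In both cases, for $\cost\le G/16$,
\begin{align}
\tb\ge c\left[\frac{1}{\log G}\left(\frac{G}{\cost}\right)^2+\frac{G^2}{w\,\cost}\right] , \label{eq:lower}
\end{align}
where $c$ also depends on the polynomial.

The first term of Eq.~(\ref{eq:lower}) applies to any implementation that fires at least one CJoin per gate.
For the second, take a Boolean circuit that is a union of $O(G/D)$ directed paths.
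Suppose that each gate is started by one of $O(1)$ CJoins of its own, and let $\mathcal G$ consist of these.
Suppose further that a gate can be started only after its predecessors are complete, and undone only while its successors are untouched.
Then at most two gates on each path have an enabled CJoin in $\mathcal G$, so $w=O(G/D)$.
Equation~(\ref{eq:lower}) then reproduces both terms of Eq.~(\ref{eq:taustar}).

\section{Token-based circuits with clock trees}
\label{sec:circuit}

\subsection{Main result and outline of the design}
\label{sec:main}

Consider a Boolean circuit with $G\ge2$ gates and depth $D$.
Each gate computes a nonconstant function of two operands, and its result is used at most twice.
Each input bit is used once, as a first operand, and constant operands are allowed.
Any circuit with two-input gates takes this form after copying gates are inserted.
This changes $G$ by a constant factor and $D$ by at most a logarithmic one.

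For every $Q\in[1,G]$, we construct a circuit of Hubs, unbiased CJoins, and Ratchets that computes the same function without error.
For every input, it satisfies
\begin{subequations}\label{eq:main}
\begin{align}
\text{number of elements}&=O(G\log^4G)\, ,\\
\cost&=O(Q\log^2G)\, ,\\
\tb&=O(\tau_*\log^7G)\, ,\\
(S/N)^2&\ge c\min\{Q,\tau_*\}\, . \label{eq:mainsnr}
\end{align}
\end{subequations}
Inputs and outputs are dual-rail encoded: a bit is a token on one of two wires.
All other initial tokens are placed independently of the input.

The circuit has $K$ processors, which we call \emph{tracks}.
The gates are assigned to $L$ consecutive \emph{steps}, with at most one gate per track and step.
Every gate comes in a later step than its predecessors.
Processing the circuit level by level shows that $G/K+D$ steps suffice~\cite{Brent1974}.

The tracks form $B=2^\beta$ \emph{blocks} of $b=2^M-1$ tracks each, so $K=Bb$.
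The steps form $N_{\rm r}$ \emph{rounds} of $m$ steps each, so $L=N_{\rm r}m$.
We always have $B=1$ or $m=1$.
The parameters are fixed in Sec.~\ref{sec:whole}.

\subsection{Tracks and doors}

A \emph{cell} consists of two Hubs in series.
It has five wires, four of which are terminals, and unused terminals are dead ends.
A track is a sequence of cells that carries one control token.

Successive cells are joined by CJoins that we call \emph{doors}.
The inputs of a door are a terminal of the earlier cell and a \emph{key} wire.
Its outputs are a terminal of the later cell and a \emph{receipt} wire.
The control token can thus pass forward only if the key is filled, and backward only if the receipt is filled.
Key and receipt wires have no Hubs, so the tokens on them lie still.
A \emph{plain} door has a private key and receipt that hold one token between them, and it can always be passed.

Door $j$ leads from position $j-1$ to position $j$.
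We write $x_v$ for the position of the control token of track $v$, and $\sigma_v\in\{1,\dots,5\}$ for its wire within the cell.
The doors are grouped in periods of nine.
Doors $9n+1$, $9n+2$, and $9n+3$ are reserved for synchronization, and the other six for logic.
Any door without a task is plain.

\subsection{Clock tree}

The tracks of a block are the vertices of a complete binary tree with $M$ levels and root $o$.
Color the edges with $\chi\in\{1,2,3\}$ so that edges sharing a vertex have different colors.
Let $uv$ be an edge of color $\chi$.
For every $n$, the receipt of door $9(n-M)+\chi$ on $v$ is the key of door $9n+\chi$ on $u$.
The same holds with $u$ and $v$ exchanged.

The later of two such doors can be passed only after the earlier one.
The earlier door cannot be reversed until the later one has been.
These wires therefore impose exactly the constraint
\begin{align}
|n_\chi(x_u)-n_\chi(x_v)|\le M\, ,\quad n_\chi(x)=\left\lfloor\frac{x-\chi}{9}\right\rfloor . \label{eq:handshake}
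\end{align}
Neighboring tracks differ in position by at most $9M+8$.
With $H=9M^2$, every track thus obeys
\begin{align}
|x_v-x_o|\le(9M+8)(M-1)\le H-9\, . \label{eq:skew}
\end{align}

To fix the initial state, first regard the tracks as infinite in both directions.
Put all control tokens at position zero, and fill the key and receipt wires as if exactly the doors $j\le0$ had been passed.
Then keep only the doors $1\le j\le4HL$ of the root and the doors $-H<j\le4HL+H$ of the other tracks, together with their wires and cells.
By Eq.~(\ref{eq:skew}), only the root can reach an end of its track.

\subsection{Gate module}

Step $j=0,\dots,L-1$ corresponds to the positions from $4Hj$ to $4H(j+1)$.
A gate $\zeta=f(\xi,\eta)$ assigned to this step uses the logic doors of the period with $9n=4Hj+2H$.
It receives one dual-rail copy of $\xi$ and two dual-rail copies of $\eta$.
Within the module the track branches as follows.

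(i) Door $9n+4$ has two versions, whose keys are the two rails of $\xi$.
They lead to separate cells labeled by $\xi$.

(ii) Each of these two cells has two versions of door $9n+5$, whose keys are the rails of its own copy of $\eta$.
The version $(\xi,\eta)$ leads to a cell labeled by $\zeta=f(\xi,\eta)$.
Since $f$ is not constant, at most three doors enter this cell, and one terminal remains for the exit.

(iii) Each branch $\zeta$ continues through its own doors $9n+6,\dots,9n+9$, whose keys are initially filled.
Their receipts are the $\zeta$ rails of four dual-rail copies of the result.
The two branches merge in the cell at position $9n+9$.

The receipts in (i) and (ii) are dead ends.
Four copies suffice for two uses of the result.
An output bit of the whole circuit is a copy whose rails are dead ends.

\subsection{Rounds and barriers}

A round has length $\ell=4Hm$.
At each position $r\ell$ with $0<r<N_{\rm r}$, the root's cell is replaced by two cells.
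One ends the earlier round and the other starts the next.
A Ratchet leads from the end cell of each round into a \emph{barrier} shared by the $B$ roots.

The barrier is a butterfly network with $\beta$ layers of $B/2$ CJoins, and each CJoin is followed by a Ratchet on both outputs.
Its $B$ exits feed the start cells of the next round.
No token can leave the barrier until all $B$ have entered it.
For $B=1$, the barrier is just the entrance Ratchet.
While a root token is in a barrier, $x_o$ keeps the value $r\ell$.

The exits of the last barrier are dead ends, and the computation is complete when all of them are filled.
Each Ratchet is passed exactly once per run.

\subsection{Reachable states}
\label{sec:reach}

Suppose that a control token is next to a door of a module in step $j$.
Its position then lies between $4Hj+2H+3$ and $4Hj+2H+9$.
By Eq.~(\ref{eq:skew}), its root is strictly inside step $j$.
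If there are other blocks, then $m=1$, and the barriers confine their roots to the same step, endpoints included.
Hence every track of the circuit satisfies
\begin{align}
4Hj-H<x_v<4H(j+1)+H\, .
\end{align}
All modules of earlier steps are therefore complete, and all modules of later steps are untouched.

By induction on the number of transitions, the module finds the correct operands on its key wires, and none of its results has been taken.
Exactly one version of each of its doors can be passed forward.
That version can also be passed backward, whereas the other versions have empty receipts.
The control token thus never enters a wrong branch.
The contents of all key and receipt wires are determined by the input and the positions, and no wire is doubly occupied.
In particular, the outputs are correct in every final state.

The logic therefore never blocks a move.
While its root is inside a round, a block evolves independently of the other blocks.
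Its states are all pairs $(x,\sigma)$ that obey Eq.~(\ref{eq:handshake}) with $x_o$ in that round.

The final states differ only in the locations of the nonroot control tokens.
Given its parent, a track has $9(2M+1)$ positions with five wires each, so
\begin{align}
\ln|F|\le K\ln[45(2M+1)]\, . \label{eq:final}
\end{align}
The reset pays for this multiplicity through Eq.~(\ref{eq:costbound}).

\section{Computation time and signal-to-noise ratio}
\label{sec:time}

\subsection{Passage of a block through a round}

Shift the positions by a multiple of $\ell$ so that $0\le x_o\le\ell$.
For a track $v$ joined to its parent $u$ by an edge of color $\chi$, define
\begin{align}
y_v=x_v-\chi-9n_\chi(x_u)\, ,\qquad y_o=x_o\, . \label{eq:y}
\end{align}
Equation~(\ref{eq:handshake}) becomes $-9M\le y_v\le9M+8$.
The positions can be recovered from $y$ by descending the tree.
The allowed configurations thus form a box,
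\begin{align}
y\in\{0,\dots,\ell\}\times\{-9M,\dots,9M+8\}^{b-1}\, . \label{eq:box}
\end{align}
Every position of the root has the same number of states, so the block meets no entropic barrier.

It remains to bound the friction.
Remove the exit Ratchet for the moment, so that the uniform distribution $\pi$ on the block's state space $\Omega_{\rm b}$ is reversible.
The Dirichlet form is
\begin{align}
\dir(f)=\frac{1}{|\Omega_{\rm b}|}\sum_{\{z,z'\}}k_{zz'}\,[f(z)-f(z')]^2\, .
\end{align}
Let $\dir_0$ be the Dirichlet form of a reference process on the same states, in which all coordinates move independently.
Each $y_v$ makes steps $\pm1$ with unit rate, and each $\sigma_v$ jumps to each other value with unit rate.
Appendix~\ref{app:compare} proves
\begin{align}
\dir_0(f)\le c\,b\,\dir(f)\quad\text{for all } f\, . \label{eq:compare}
\end{align}
In this sense the coupled block is at most $O(b)$ times slower than independent walkers.

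Appendix~\ref{app:exit} converts Eq.~(\ref{eq:compare}) into a bound on the time $\tau_{\rm b}$ at which the root passes the exit Ratchet.
From \emph{any} state of the block, and for every integer $n\ge0$,
\begin{align}
\Pr(\tau_{\rm b}>nt_{\rm b})\le2^{-n}\, ,\qquad t_{\rm b}=c\,b\,\ell^2\ln(b\ell)\, . \label{eq:exit}
\end{align}

\subsection{Time and cost of the whole circuit}
\label{sec:whole}

Start from a moment at which all roots have left the previous barrier.
By Eq.~(\ref{eq:exit}) and a union bound, the mean time until all have entered the next barrier is at most
\begin{align}
t_{\rm b}\sum_{n\ge0}\min\{1,B2^{-n}\}\le(\beta+2)\,t_{\rm b}\, .
\end{align}
Once both of its tokens have arrived, a barrier CJoin with its two Ratchets is an absorbing chain with four transient states.
The same union bound gives a mean time of at most $c(\beta+2)$ per layer.
From any reachable state, the mean remaining time is therefore at most
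\begin{align}
\tau_0=c\,N_{\rm r}(\beta+2)\left[b\,\ell^2\ln(b\ell)+\beta\right] . \label{eq:tau0}
\end{align}

Put $L_0=\max\{G/Q,D\}$, and choose $B$, $b$, and $m$ as in Table~\ref{tab:par}.
In both cases $G/L_0\le K\le6G/L_0$.
The schedule needs at most $G/K+D\le2L_0$ steps, so we take $N_{\rm r}=\lceil2L_0/m\rceil$.
Substitution gives, again in both cases,
\begin{align}
K\le6Q\, ,\qquad KL&\le24G\, ,\nonumber\\
N_{\rm r}B\le6Q\, ,\qquad N_{\rm r}bm^2&\le36L_0G/Q\le36\tau_*\, . \label{eq:par}
\end{align}

\begin{table}[t]
\begin{tabular}{c|cc}
 & $Q\ge L_0$ & $Q<L_0$\\ \hline
$B$ & least $2^\beta\ge Q/L_0$ & $1$\\
$b$ & least $2^M-1\ge G/Q$ & least $2^M-1\ge G/L_0$\\
$m$ & $1$ & $\lceil L_0/Q\rceil$
\end{tabular}
\caption{Number of blocks $B$, tracks per block $b$, and steps per round $m$.}
\label{tab:par}
\end{table}

Now $\ell=36M^2m$, while $M$, $\beta$, and $\ln(b\ell)$ are all $O(\log G)$.
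Equations~(\ref{eq:tau0}) and (\ref{eq:par}) give
\begin{align}
\tau_0=O(\tau_*\log^6G)\, .
\end{align}
The number of detections is $A=N_{\rm r}B(\beta+1)=O(Q\log G)$.
The number of elements is $O(KLM^2+A)=O(G\log^2G)$.
Since $\nu\le A$, Eqs.~(\ref{eq:costbound}) and (\ref{eq:final}) give
\begin{align}
\Sigma\le A\ln(2\tb)+\ln|F|=O(Q\log^2G)\, . \label{eq:sigma}
\end{align}

\subsection{Signal-to-noise ratio}

To make the computation time predictable, we add an independent timer.
Its token crosses $n=\lceil\min\{Q,\tau_*\}\rceil$ identical stages, each a chain of $h$ Hubs followed by a Ratchet.
We declare the computation complete when both the timer and the main circuit have finished.
Let $h$ be the least positive integer with $nh^2\ge6\tau_0\log_2(2n)$.
Appendix~\ref{app:timer} shows that
\begin{align}
\tb=O(n+\tau_0\log G)\, ,\qquad (S/N)^2\ge cn\, . \label{eq:timer}
\end{align}

The timer adds $n\le2Q$ detections and leaves $|F|$ unchanged, so Eq.~(\ref{eq:sigma}) remains valid.
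It contains $nh=O(n+\sqrt{n\tau_0\log G})$ Hubs.
This is $O(G\log^4G)$, because $Q\tau_*\le2G^2$.
All four statements of Eq.~(\ref{eq:main}) follow.

If $Q\le\max\{G^{2/3},\sqrt{GD}\}$, then $Q\le\tau_*$, and
\begin{align}
\frac{c}{\log G}\le\frac{S/N}{\sqrt{\cost}}\le1\, .
\end{align}
In this range one circuit attains both the time $\tau_*$ and the mixed bound, up to logarithmic factors.

\subsection{Circuit with a single detection}
\label{sec:single}

Take one track, one round, $m=G$, and no timer.
This is a circuit version of Bennett's serial machine.
It has $O(G)$ elements and a unique final state.
Its only Ratchet detects the completion of the computation.
There are $O(G)$ states, each at an effective resistance $O(G)$ from the exit.
The mean time spent in a state is at most this resistance, so $\tb=O(G^2)$.
Equation~(\ref{eq:costbound}) gives $\Sigma=O(\log G)$.

Polynomial time at zero bias thus requires only linear size for any Boolean circuit.
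The exponential size found in Ref.~\cite{Okajima2026} is avoidable once auxiliary tokens are allowed.

\section{Discussion}
\label{sec:disc}

Let $\epsilon=Q/G$ be the cost per gate.
A serial machine takes a time of order $G/\epsilon$.
A simple parallel design cuts each layer into serial strands of $1/\epsilon$ gates and ends each strand with a detection.
This takes a time of order $D/\epsilon^2$, which is the quadratic slowdown that Earley found for synchronization~\cite{Earley2020}.
Equation~(\ref{eq:taustar}) gives instead $D/\epsilon+1/\epsilon^2$.
For $D=Q=\sqrt G$, both simpler designs need a time $G^{3/2}$, whereas the clock tree needs a time $G$, up to logarithms.

For $\epsilon\ge1/D$, the time per layer is $1/\epsilon$ up to logarithms, whatever the wiring.
This is the adiabatic scaling of a single weakly biased processor.
The tracks of a block never have to meet after drifting far apart, because the handshakes keep them close at all times.
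The slack $M\sim\log b$ of the handshakes is what keeps their accumulated friction small in Appendix~\ref{app:compare}.

The results have several limits.
The powers of $\log G$ are not optimized, and we have not shown that the mixed bound is attained for $Q>\tau_*$.
The speed limit concerns implementations of a given set of gates, so it is not a lower bound on the complexity of a Boolean function.
As in Ref.~\cite{Utsumi2022}, the cost refers to a fixed input, the reset is performed externally, and the length of the wires is ignored.
The output tokens rest on their wires when completion is detected, and a separate readout of each bit would have to be charged in addition.
Finally, the bound with $\Lambda$ in Eq.~(\ref{eq:limit}) uses symmetric rates.
Whether individually biased CJoins can remove the first term of Eq.~(\ref{eq:taustar}) remains open.

\section{Conclusion}
\label{sec:concl}

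An unbiased Brownian circuit of nearly linear size can evaluate any Boolean circuit with a budget $Q$ in the time $(G/Q)^2+GD/Q$, up to logarithmic factors.
A speed limit shows that both terms are necessary in general for gate-by-gate implementations.
For $Q\le\max\{G^{2/3},\sqrt{GD}\}$, the same circuit nearly attains the mixed bound on the SNR.
The finite computation time previously found for small adders thus extends to a scaling law for arbitrary circuits.

\appendix

\section{Derivation of the speed limit}
\label{app:limit}

We use the edge-isoperimetric inequality: a set of $n$ vertices of a hypercube spans at most $\frac12n\log_2n$ edges~\cite{Hart1976}.

A CJoin shares wires with at most four other CJoins.
The CJoins can therefore be divided into five classes, each with pairwise disjoint wires.
Firing one CJoin does not change which others of its class are enabled.
Hence every connected component of the transition graph of one class is a subgraph of a hypercube.
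A set $U\subseteq\Omega$ thus spans at most
\begin{align}
\tfrac12|U|\min\{w,\,5\log_2|U|\} \label{eq:iso}
\end{align}
edges that belong to CJoins in $\mathcal G$.

Orient each bidirectional edge $e$ along its current, from $x$ to $y$, and put $\Delta_e=\ln(g_x/g_y)\ge0$.
Then $\Sigma=\sum_eJ_e\Delta_e$.
Decompose the unit flow $J$ into cycles and simple paths from $\mathrm{i}$ to $F$.
The path weights sum to one and define a random path, which uses the edge $e$ with probability at most $J_e$.
Along this path, the sum of the $\Delta_e$ has mean at most $\Sigma$, and the number of detections has mean at most $A$.
Call a path \emph{good} if these two quantities are at most $4\Sigma$ and $4A$.
By Markov's inequality, the path is good with probability at least $1/2$.

A visit to any state lasts at least $1/R$ on average, and $R\ge1$.
Hence $g_{\rm i}\ge1/R$, and $g_y\ge g_x/R$ for every nonfinal detection $x\to y$.
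The last detection of a path is final.
All nonfinal states of a good path therefore lie in
\begin{align}
\mathcal S=\{x\in\Omega:\ g_x\ge R^{-4A}e^{-4\Sigma}\}\, .
\end{align}
Since $\sum_xg_x=\tb$, we have $\ln|\mathcal S|\le\Lambda$.

A good path has at most $G/2$ edges with $\Delta_e>8\Sigma/G$.
It thus has at least $G/2$ edges of $\mathcal G$ inside $\mathcal S$ with $\Delta_e\le8\Sigma/G$.
On such an edge, $J_e=\gamma(e^{\Delta_e}-1)\min\{g_x,g_y\}$.
Averaging over the path gives
\begin{align}
\frac G4\le\gamma\left(e^{8\Sigma/G}-1\right)\sum_{\{x,y\}}\min\{g_x,g_y\}\, , \label{eq:slow}
\end{align}
where the sum runs over all edges of $\mathcal G$ inside $\mathcal S$.

This sum is the integral over $t>0$ of the number of such edges spanned by $U_t=\{x\in\mathcal S:g_x>t\}$.
We have $\int_0^\infty|U_t|\,dt\le\tb$ and $5/\ln2<8$.
By Eq.~(\ref{eq:iso}), the sum is at most $\frac12\tb\min\{w,8\Lambda\}$.
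Inserting this into Eq.~(\ref{eq:slow}) proves Eq.~(\ref{eq:limit}).

\section{Comparison of the Dirichlet forms}
\label{app:compare}

\subsection{Motion inside the cells}

Consider the auxiliary moves that change one $\sigma_v$ at fixed $x$, or advance one $x_v$ by an allowed unit step at fixed $\sigma$.
Each is realized by at most five actual transitions of token $v$: at most two hops, a door, and at most two more hops.
Each actual transition is used by a bounded number of these paths.
By the Cauchy--Schwarz inequality, the unit-rate Dirichlet form of the auxiliary moves is at most $c\,\dir$.

We may therefore fix $\sigma$ and regard $f$ as a function on the box (\ref{eq:box}).
For a move $T$, write
\begin{align}
\|\nabla_Tf\|^2=\sum_y[f(Ty)-f(y)]^2\, ,
\end{align}
where the sum runs over those $y$ for which both $y$ and $Ty$ lie in the box.
Let $d_v$ be this norm for the unit step $x_v\to x_v+1$ with all other positions fixed.
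Let $U_v$ be the move $y_v\to y_v+1$ with all other $y$ coordinates fixed.
It suffices to prove
\begin{align}
\sum_v\|\nabla_{U_v}f\|^2\le c\,b\sum_vd_v^2\, . \label{eq:goal}
\end{align}

\subsection{Shift of a subtree}

For $v\ne o$, put $k_v=\lfloor y_v/9\rfloor\in\{-M,\dots,M\}$, and let $V_v$ be the subtree rooted at $v$.
We use two moves that preserve every residue $y_v\bmod9$.

The move $t_v$ advances track $v$ alone by nine positions.
It raises $k_v$ by one and lowers $k_a$ by one for each child $a$ of $v$.
With the other positions fixed, the allowed values of $x_v$ form an interval.
The move thus splits into nine allowed unit steps, and $\|\nabla_{t_v}f\|\le9d_v$.

The move $T_v$ advances all tracks in $V_v$ by nine positions.
It raises $k_v$ by one and changes no other coordinate.
Put $\Phi_v=\|\nabla_{T_v}f\|$ and $\kappa=1+1/(2M)$.
We claim that
\begin{align}
\Phi_v\le\kappa\Bigl(9d_v+\sum_{a\ \text{child of}\ v}\Phi_a\Bigr)\, . \label{eq:rec}
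\end{align}
For a leaf this is immediate, since $T_v=t_v$.

Otherwise, we realize $T_v$ by a random path of three moves.
Label each of the two children $a$ independently:
\begin{align}
\Pr(\text{early})=\frac{M-k_a}{2M}\, ,\quad\Pr(\text{late})=\frac{M+k_a}{2M}\, .
\end{align}
Apply $T_a$ to the early children, then $t_v$, and then $T_a$ to the late children.
Children with the same label are treated in a fixed order.
The path stays in the box, because a child with $k_a=M$ is never early and a child with $k_a=-M$ is never late.

Along the path, $k_a$ takes two adjacent values, $j_a$ and $j_a+1$.
A given value $j_a=j$ arises either from an early child that starts at $j$ or from a late child that starts at $j+1$.
These two cases have the total weight
\begin{align}
\frac{M-j}{2M}+\frac{M+j+1}{2M}=\kappa\, . \label{eq:weight}
\end{align}
Define the \emph{load} of a transition as the probability that the path uses it, summed over all starting points.

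Just before $t_v$, each child has the value $j_a+1$.
Equation~(\ref{eq:weight}) applies to both children, so a $t_v$ transition has load at most $\kappa^2$.

Next fix a $T_a$ transition, which determines $j_a$, and fix the label of $a$.
This determines the starting values of all coordinates except that of the sibling $a'$.
If $a$ is first and early, or second and late, then $a'$ is at its starting value and contributes weight one.
If $a$ is second and early, then $a'$ is at $j_{a'}+1$.
If $a$ is first and late, then $a'$ is at $j_{a'}$.
In these two cases $a'$ contributes weight at most $\kappa$.
Summing over the two labels of $a$ with Eq.~(\ref{eq:weight}) shows that the load is again at most $\kappa^2$.

The difference $f(T_vy)-f(y)$ is the sum of three increments, one from $t_v$ and one from each $T_a$.
Apply the triangle inequality in $L^2$, summing over starting points and averaging over labels.
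The load bounds then give Eq.~(\ref{eq:rec}).
The tree has $M$ levels and $\kappa^M\le e^{1/2}<2$, so iteration yields
\begin{align}
\Phi_v\le18\sum_{a\in V_v}d_a\, . \label{eq:shift}
\end{align}

\subsection{Unit steps of the box coordinates}

Let $v$ be any track, including the root.
The unit step $x_v\to x_v+1$ raises $y_v$ by one.
If it passes a synchronization door for a child $a$, it also lowers $k_a$ by one.
This happens for at most one child, since the colors differ.
In that case we compensate by $T_a$, applied after the unit step if $k_a>-M$ and before it if $k_a=-M$.
This realizes $U_v$ inside the box, and each transition is used by at most two starting points.
By Eq.~(\ref{eq:shift}),
\begin{align}
\|\nabla_{U_v}f\|\le\sqrt2\Bigl(d_v+\sum_{a\ \text{child of}\ v}\Phi_a\Bigr)\le18\sqrt2\sum_{a\in V_v}d_a\, ,
\end{align}
where $V_o$ is the whole tree.
The Cauchy--Schwarz inequality gives $\|\nabla_{U_v}f\|^2\le648|V_v|\sum_{a\in V_v}d_a^2$.
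For each $a$, the subtrees that contain it have total size at most $\sum_{j=1}^M(2^j-1)\le2b$.
Summing over $v$ proves Eq.~(\ref{eq:goal}), and hence Eq.~(\ref{eq:compare}).

\section{Exit time of a block}
\label{app:exit}

The logarithmic Sobolev constant $\alpha$ of a reversible chain is the largest number such that $\alpha\,\pi[f^2\ln(f^2/\pi[f^2])]\le\dir(f)$ for all $f$.
We use three facts from Ref.~\cite{DSC1996}.

(i) For independently evolving coordinates, $\alpha$ is the minimum of their individual constants.

(ii) The unit-rate walk on a cycle of $n$ sites has $\alpha\ge c/n^2$.
The same then holds for a path, which is a folded cycle.

(iii) The relative entropy of the distribution at time $t$ with respect to $\pi$ decays at least as fast as $e^{-2\alpha t}$.

Every side of the box (\ref{eq:box}) has at most $\ell+1$ sites.
By (i) and (ii), the reference process has $\alpha\ge c/\ell^2$.
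By Eq.~(\ref{eq:compare}), the closed block has $\alpha\ge c/(b\ell^2)$.
The initial relative entropy is at most $\ln|\Omega_{\rm b}|\le b\ln[5(\ell+1)]$.
By (iii) and Pinsker's inequality, the closed block is within total variation distance $1/4$ of $\pi$ after a time $t_1=c\,b\ell^2\ln(b\ell)$, from any start.

Now restore the Ratchet.
It kills the process with unit rate on the set $Z$ of states in which the root token is on the exit terminal.
Fix all coordinates other than $(y_o,\sigma_o)$.
In the reference process, this leaves a graph with $5(\ell+1)$ vertices, each within $\ell+1$ edges of the exit vertex $z_0$.
The Cauchy--Schwarz inequality along such a path gives
\begin{align}
f(z)^2\le(\ell+2)\Bigl[f(z_0)^2+\sum_{\rm edges}(\nabla f)^2\Bigr] .
\end{align}
Summing over all states and using Eq.~(\ref{eq:compare}), we obtain
\begin{align}
\pi[f^2]&\le5(\ell+2)^2\left\{\pi[1_Zf^2]+\dir_0(f)\right\}\nonumber\\
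&\le c\,b\ell^2\left\{\pi[1_Zf^2]+\dir(f)\right\} .
\end{align}
The slowest decay rate of the killed process is therefore at least $1/(cb\ell^2)$.
Starting from $\pi$, it survives a time $t_2=cb\ell^2\ln4$ with probability at most $1/4$.

Ignoring the killing before $t_1$ can only increase the survival probability.
From any state, the block thus survives the time $t_1+t_2$ with probability at most $1/4+1/4$.
The Markov property gives Eq.~(\ref{eq:exit}).

\section{Fluctuations with the timer}
\label{app:timer}

Let $\theta$ be the duration of one stage, and let $\mu=\langle\theta\rangle$.
Regard each Hub as a triangle of unit resistors and the Ratchet as a unit resistor to ground.
The mean sojourn times are the potentials produced by a unit current injected at the starting wire.
For a start at the entrance, the $h+1$ wires along the chain have the potentials $1+2j/3$, with $j=0,\dots,h$.
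Hence $\mu\ge h^2/3$.

For any start, each of the $2h+1$ wires has a potential of at most $1+2h/3$.
The mean remaining time is thus at most $5h^2$.
It follows that $\mu\le5h^2$ and $\langle\theta^2\rangle\le2\mu\cdot5h^2\le30\mu^2$.
The stages are independent, so the timer's duration $\tau_{\rm t}$ has mean $n\mu$ and variance at most $30n\mu^2$.

Let $\tau_{\rm c}$ be the duration of the main circuit.
Equation~(\ref{eq:tau0}) holds from every state, so Markov's inequality and the Markov property give $\Pr(\tau_{\rm c}>t)\le2^{1-t/(2\tau_0)}$.
The choice of $h$ ensures $n\mu\ge2\tau_0\log_2(2n)$.
Integrating the tail gives
\begin{align}
\langle(\tau_{\rm c}-n\mu)_+^2\rangle\le c\,\tau_0^2\,2^{-n\mu/(2\tau_0)}\le\frac{c\,\tau_0^2}{n}\le c\,n\mu^2\, .
\end{align}

The computation time $\tau=\max\{\tau_{\rm c},\tau_{\rm t}\}$ satisfies
\begin{align}
|\tau-n\mu|\le|\tau_{\rm t}-n\mu|+(\tau_{\rm c}-n\mu)_+\, .
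\end{align}
Therefore $\mathrm{Var}\,\tau\le c\,n\mu^2$, while $n\mu\le\tb\le n\mu+\tau_0$.
Finally, $n\mu\le5nh^2=O(n+\tau_0\log G)$, which proves Eq.~(\ref{eq:timer}).

\begin{thebibliography}{99}
\bibitem{Bennett1982} C. H. Bennett, The thermodynamics of computation---a review, Int. J. Theor. Phys. \textbf{21}, 905 (1982).
\bibitem{Bennett1973} C. H. Bennett, Logical reversibility of computation, IBM J. Res. Dev. \textbf{17}, 525 (1973).
\bibitem{Norton2013} J. D. Norton, Brownian computation is thermodynamically irreversible, Found. Phys. \textbf{43}, 1384 (2013).
\bibitem{Strasberg2015} P. Strasberg, J. Cerrillo, G. Schaller, and T. Brandes, Thermodynamics of stochastic Turing machines, Phys. Rev. E \textbf{92}, 042104 (2015).
\bibitem{Utsumi2023} Y. Utsumi, D. Golubev, and F. Peper, Thermodynamic cost of Brownian computers in the stochastic thermodynamics of resetting, Eur. Phys. J. Spec. Top. \textbf{232}, 3259 (2023).
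\bibitem{Peper2013} F. Peper, J. Lee, J. Carmona, J. Cortadella, and K. Morita, Brownian circuits: Fundamentals, ACM J. Emerg. Technol. Comput. Syst. \textbf{9}, 3 (2013).
\bibitem{Utsumi2022} Y. Utsumi, Y. Ito, D. Golubev, and F. Peper, Computation time and thermodynamic uncertainty relation of Brownian circuits, arXiv:2205.10735.
\bibitem{Fuchs2016} J. Fuchs, S. Goldt, and U. Seifert, Stochastic thermodynamics of resetting, Europhys. Lett. \textbf{113}, 60009 (2016).
\bibitem{Pal2021} A. Pal, S. Reuveni, and S. Rahav, Thermodynamic uncertainty relation for systems with unidirectional transitions, Phys. Rev. Research \textbf{3}, 013273 (2021); Thermodynamic uncertainty relation for first-passage times on Markov chains, \textit{ibid.} \textbf{3}, L032034 (2021).
\bibitem{Okajima2026} K. Okajima and K. Hukushima, Phase transitions in time complexity of Brownian circuits, arXiv:2512.24728.
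\bibitem{Utsumi2026} Y. Utsumi, Network analysis for steady-state current fluctuations under finite affinity: Application to Brownian computation, arXiv:2605.17838.
\bibitem{Earley2020} H. Earley, Engines of parsimony: Part II; Performance trade-offs for communicating reversible computers, arXiv:2011.04054.
\bibitem{Konopik2023} M. Konopik, T. Korten, E. Lutz, and H. Linke, Fundamental energy cost of finite-time parallelizable computing, Nat. Commun. \textbf{14}, 447 (2023).
\bibitem{Thumann2026} M. C. Thumann and D. Soloveichik, Energy-optimal scheduling for clocked reversible computing, arXiv:2610.24435.
\bibitem{Condon2026} A. Condon, D. Doty, N. Kornerup, D. Soloveichik, and D. Wolpert, The thermodynamic complexity of circuits, arXiv:2610.33193.
\bibitem{Brent1974} R. P. Brent, The parallel evaluation of general arithmetic expressions, J. ACM \textbf{21}, 201 (1974).
\bibitem{Margolus1990} N. Margolus, Parallel quantum computation, in \textit{Complexity, Entropy and the Physics of Information}, edited by W. H. Zurek (Addison-Wesley, Redwood City, 1990).
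\bibitem{DSC1993} P. Diaconis and L. Saloff-Coste, Comparison theorems for reversible Markov chains, Ann. Appl. Probab. \textbf{3}, 696 (1993).
\bibitem{DSC1996} P. Diaconis and L. Saloff-Coste, Logarithmic Sobolev inequalities for finite Markov chains, Ann. Appl. Probab. \textbf{6}, 695 (1996).
\bibitem{Berger2005} N. Berger, C. Kenyon, E. Mossel, and Y. Peres, Glauber dynamics on trees and hyperbolic graphs, Probab. Theory Relat. Fields \textbf{131}, 311 (2005).
\bibitem{Shiraishi2018} N. Shiraishi, K. Funo, and K. Saito, Speed limit for classical stochastic processes, Phys. Rev. Lett. \textbf{121}, 070601 (2018).
\bibitem{Hart1976} S. Hart, A note on the edges of the $n$-cube, Discrete Math. \textbf{14}, 157 (1976).
\end{thebibliography}

\end{document}
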